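\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\newtheorem{conjecture}[equation]{Conjecture}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\per}{\mathrm{per}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Lattice Models for Dynamically Affine Maps]{The Two-Dimensional Weil Conjecture for Abelian Varieties and Dynamically Affine Rational Maps}
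\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kontsevich conjectured that the joint fixed point counts of Frobenius and a self-map of a variety over a finite field are the partition functions of a finite lattice model. We prove this for all affine maps of semiabelian varieties and of vector groups, and for all separable dynamically affine maps of $\P^1$ whose defining data are rational over the ground field.
\end{abstract}

\keywords{Arithmetic Dynamics, Algebraic Groups, Finite Automata, Lattice Models}

\maketitle

\section{The Two-Dimensional Weil Conjecture}

Let $\F_q$ have characteristic $p$ and algebraic closure $k$. Let $X$ be a variety over $\F_q$ with Frobenius morphism $F$, and let $f:X\to X$ be a morphism over $\F_q$. Write $\Per_m(f)$ for the set of fixed points of $f^m$ in $X(k)$. When these sets are finite, they define the Artin-Mazur zeta function \cite{AM}
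\[
\zeta_f(t)=\exp\Big(\sum_{m\geq 1}\#\Per_m(f)\frac{t^m}{m}\Big).
\]
For $f=F$ this is rational, by Dwork's theorem. Bridy \cite{Bridy} proved that it is transcendental for every separable dynamically affine map of $\P^1$ over $k$. Similar results in higher dimension are in \cite{BC,BCH}. For such maps the numbers $\#\Per_m(f)$ are not alternating sums of traces of powers of fixed matrices.

Kontsevich \cite[\S 3.3]{Kontsevich} proposed that they are nevertheless governed by a finite amount of linear algebra, once $f$ and $F$ are considered together. The two maps generate an action of $\Z^2$ on the periodic points of $f$. Every subgroup of finite index in $\Z^2$ has the form $\Lambda_{n,m,j}=\Z(n,0)+\Z(j,m)$ with $n,m\geq1$, and its number of fixed points is
\[
Z_f(\Lambda_{n,m,j})=\#\{x\in X(k):F^n(x)=x,\ F^jf^m(x)=x\}.
\]
We call a function of $\Lambda$ a \emph{lattice function} if it is the partition function, on the torus $\Z^2/\Lambda$, of a single finite super lattice model. The definition is recalled in Section \ref{sec: overview}. Its analogue for $\Z$ in place of $\Z^2$ is rationality of the zeta function.

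\begin{conjecture}[Kontsevich]\label{conj: K}
$Z_f$ is a lattice function.
\end{conjecture}

This is the two-dimensional Weil conjecture \cite[Conj 6]{Kontsevich}, which is stated there more generally for correspondences. Kontsevich reports only a few ad hoc cases, among them $x\mapsto x^c$. The case of endomorphisms of $\G_a^r$ over $\F_p$ follows from their description as cellular automata by Byszewski and Cornelissen \cite{BCmulti}. We know of no other published cases. We prove the following.

\begin{thm}\label{thm: groups}
Let $G$ be a connected commutative algebraic group over $\F_q$. Assume that $q=p$ or that $p$ kills the unipotent radical of $G$. Let $\psi(g)=\sigma(g)+h$, where $\sigma\in\End(G)$ and $h\in G(\F_q)$. Then $Z_\psi$ is a lattice function. In particular, Conjecture \ref{conj: K} holds for every self-morphism of an abelian variety.
\end{thm}

\begin{thm}\label{thm: ordinary}
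Let $G$ be a semiabelian variety over $\F_q$ whose abelian quotient is ordinary or trivial. Let $\Gamma\subseteq\Aut(G)$ be finite and let $X=G/\Gamma$. Let $M$ be an integer linear combination of images in $X\times X$ of cosets $H+h$, where $H\subseteq G\times G$ is an algebraic subgroup and $h$ is an $\F_q$-point. Then $Z_M$, defined in \eqref{eqn: ZM}, is a lattice function.
\end{thm}

\begin{thm}\label{thm: line}
Let $f:\P^1\to\P^1$ be a separable dynamically affine map whose defining data are defined over $\F_q$. Then $Z_f$ is a lattice function.
\end{thm}

Any defining data over $k$ are defined over some finite field. So Theorem \ref{thm: line} covers, in every characteristic, all the maps over $k$ whose zeta functions are proved transcendental in \cite{Bridy}.

\begin{rem}
A lattice model has an even transfer matrix $T_m$ on $m$ sites with $\str(T_m^n)=Z_f(\Lambda_{n,m,0})$. Hence $\#\Per_m(f)$, if finite, is the number of nonzero even eigenvalues of $T_m$ minus the number of nonzero odd ones. In this sense one finite tensor produces the transcendental function $\zeta_f$.
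\end{rem}

The proof writes the points of $G(k)$ as periodic words, in such a way that Frobenius is the shift and finite automata recognize the group operations. Several ingredients are borrowed. Integral models of abelian varieties over finite fields go back to Deligne \cite{Deligne} in the ordinary case. Digit expansions for expanding maps are classical \cite{LW}, and Bell and Moosa \cite{BM} use expansions in base $F$ for finitely generated groups. Correcting an ambiguous coding by signs is an idea of Manning \cite{Manning}, which we use through a theorem of Berstel and Reutenauer \cite{BR}.

Section \ref{sec: overview} defines lattice functions and shows that they form a ring. Sections \ref{sec: modules} and \ref{sec: descent} construct integral models of $G(k)$. Section \ref{sec: automata} gives the background on automata, and Section \ref{sec: codings} turns a coding by words into a lattice model. The theorems are proved in Sections \ref{sec: proof groups} and \ref{sec: proof line}. Some Latt\`es maps in characteristics $2$ and $3$ have no integral model, because a quaternion division algebra has no two-dimensional rational representation. We reach these maps through the ring structure.

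These results do not settle Conjecture \ref{conj: K} in general. Nor do they settle the conjecture of \cite{Bridy} that $\zeta_f$ is transcendental for every separable rational map of degree at least $2$ over $k$. The following question asks whether our method can go further on the line.

\begin{question}
Suppose a separable rational map of degree at least $2$ is regular for some coding of $\P^1(k)$, in the sense of Definition \ref{def: coding}. Must it be dynamically affine?
\end{question}

\section{Overview of Lattice Models}\label{sec: overview}

All algebraic groups are smooth. Subgroups and homomorphisms are defined over $\F_q$. A map $f$ of $\P^1$ is \emph{dynamically affine} if its restriction to an open subset $G/\Gamma$ is induced by a map $\psi=\sigma+h$ of degree at least $2$. Here $G$ is a connected algebraic group of dimension one and $\Gamma\subseteq\Aut(G)$ is finite. The \emph{defining data} are $G$, $\psi$, the elements of $\Gamma$, and the inclusion $G/\Gamma\subseteq\P^1$.

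Let $P$ be a set with a bijection $F$, each power of which has finitely many fixed points. For an $F$-invariant function $M:P\times P\to\Z$, put
\begin{equation}\label{eqn: ZM}
Z_M(\Lambda_{n,m,j})=\sum M(x_0,x_1)M(x_1,x_2)\cdots M(x_{m-1},F^{-j}x_0),
\end{equation}
where $x_0,\dots,x_{m-1}$ range over the fixed points of $F^n$. A linear combination of subvarieties of $X\times X$ is viewed as such a function on $X(k)\times X(k)$. The graph of $f$ gives $Z_f$.

\begin{defin}
A \emph{lattice model} consists of finite-dimensional complex super vector spaces $V_1,V_2$ and an even endomorphism $R$ of $V_1\otimes V_2$. Its partition function is
\[
Z_R(\Lambda)=\str\big(\tau\circ R^{\otimes\Z^2/\Lambda}\big).
\]
Here $\tau$ moves the factor $V_1$ at $z$ to $z+(1,0)$ and the factor $V_2$ at $z$ to $z+(0,1)$, with the usual sign rule. A \emph{lattice function} is a function of the form $Z_R$.
\end{defin}

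Suppose $V_2$ is purely even with basis $(e_a)_{a\in A}$, and write $R(w\otimes e_a)=\sum_b R_{a,b}(w)\otimes e_b$. Contracting along the rows gives
\begin{equation}\label{eqn: rows}
Z_R(\Lambda)=\sum_{a:\Z^2/\Lambda\to A}\ \prod_{y=0}^{m-1}\str\big(R_{a(n-1,y),a(n-1,y+1)}\cdots R_{a(0,y),a(0,y+1)}\big)
\end{equation}
for $\Lambda=\Lambda_{n,m,j}$. All our models have this form except one, which is Kitaev's Majorana chain \cite{Kitaev}. It appears in the next lemma.

\begin{lem}\label{lem: ring}
Lattice functions form a ring.
\end{lem}

\begin{proof}
Tensor products of models give products. For a sum, use the spaces $V_i\oplus V_i'$ and extend $R\oplus R'$ by zero on the mixed summands. The torus is connected, so the partition function is $Z_R+Z_{R'}$. It remains to produce the constant $-1$.

Let $V_2$ be the exterior algebra on one generator $\xi$. Put $u=\xi+\partial_\xi$ and $v=\xi-\partial_\xi$. Then $u^2=1$, $v^2=-1$, and $uv=-vu$ is the parity operator. Place the even tensor $\frac12(1\otimes1-u\otimes v)\in\C[u]\otimes\C[v]$ on each horizontal edge, and the multiplication map $\C[v]\otimes\C[u]\to\End(V_2)$ at each vertex. Absorbing each edge tensor into its left endpoint gives a lattice model with $V_1=\C[v]$. The multiplication map is a homomorphism of superalgebras, so a row of length $n$ contracts to
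\[
\Pi=\prod_{i\in\Z/n\Z}\frac{1+J_i}{2},\qquad J_i=-u_iv_{i+1}.
\]
This acts on the exterior algebra on $\xi_0,\dots,\xi_{n-1}$.

The $J_i$ are commuting involutions. A nonempty product of distinct $J_i$ anticommutes with some $u_i$, so it has trace zero. Thus $\Pi$ is a projector of rank one. Let $\omega$ span its image. Since $\prod J_i=-\prod u_iv_i$, the vector $\omega$ is odd. Up to sign, the group generated by the $J_i$ permutes the odd monomials transitively, so all of them occur in $\omega$. The constant term of the equation $v_{i+1}\omega=-u_i\omega$ shows that $\xi_i$ and $\xi_{i+1}$ have the same coefficient in $\omega$. The cyclic rotation $\rho$ commutes with $\Pi$, and therefore fixes $\omega$. The partition function is $\str(\rho^{-j}\Pi^m)=-1$.
\end{proof}

\section{Modules from Semiabelian Varieties and Vector Groups}\label{sec: modules}

In this section and the next, $G$ is either a semiabelian variety or $\G_a^r$. Put $O=\Z$ in the first case and $O=\F_p[F]$ in the second. Let $K$ be the fraction field of $O$. Then $\End(G)$ is an $O$-order in $E=\End(G)\otimes_O K$, and $F$ is central.

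The $O$-module $G(k)$ is torsion and divisible, with finite $\ell$-torsion for each prime $\ell$ of $O$. Let $T_\ell=\varprojlim G(k)[\ell^n]$ and $V_\ell=T_\ell\otimes_{O_\ell} K_\ell$. Then
\begin{equation}\label{eqn: primary}
G(k)\cong\bigoplus_\ell V_\ell/T_\ell.
\end{equation}
Let $\epsilon_\ell\in O_\ell[F]\subseteq E\otimes K_\ell$ be the idempotent such that $F$ is a unit on the factor $\epsilon_\ell$ and is topologically nilpotent on the factor $1-\epsilon_\ell$. We have $\epsilon_\ell=1$ except at one prime, namely $p$ in the first case and $F$ in the second.

\begin{prop}\label{prop: W}
The $K$-algebra $E$ is separable. There are an integer $s\geq1$ and a finite-dimensional $E$-module $W$ such that, for all $\ell$,
\[
\epsilon_\ell(W\otimes K_\ell)\cong V_\ell^{s}
\]
as $E\otimes K_\ell$-modules. If $G$ is semiabelian, every complex eigenvalue of $F$ on $W$ has absolute value $q$ or $\sqrt q$.
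\end{prop}

\begin{proof}
Let $G=\G_a^r$ and $q=p^e$. Then $E=M_r(D)$, where $D=\F_q\langle\phi\rangle\otimes_O K$ and $\phi$ is the $p$th power map. Since $F=\phi^e$, the algebra $D$ is cyclic of degree $e$ with center $K$. For $\ell=F$ both sides of the claimed isomorphism vanish. For $\ell\neq F$, the endomorphism $\ell$ is separable of degree $q^{r\deg\ell}$, so $\dim V_\ell=re$. A module over a central simple algebra is determined by its dimension. We may therefore take $W=D^r$ and $s=e$.

An extension of an abelian variety by a torus over a finite field has finite order. So a semiabelian variety is isogenous to the product of a torus and an abelian variety, and we can treat the two factors separately, passing to a common multiple of the two values of $s$.

For a torus, let $W$ be the rational cocharacter space over $k$ and let $s=1$. Frobenius acts on $W$ as $q$ times an operator of finite order, and $E$ is the commutant of this operator. Thus $E$ is a product of matrix algebras over cyclotomic fields. The isomorphism is clear for $\ell\ne p$, and both sides vanish for $\ell=p$.

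For an abelian variety, $E$ is semisimple. There is a function $\tr:E\to\Q$ that is the character of $V_\ell$ for each $\ell\neq p$ \cite[\S19]{Mumford}, and also of the rational Dieudonn\'e module \cite[Ch V]{Demazure}. Since $\tr$ has rational values, Galois conjugate simple modules over $\overline{\Q}$ occur in it with equal multiplicity. So some positive multiple $s\cdot\tr$ is the character of an $E$-module $W$. Comparing characters gives the isomorphism for $\ell\neq p$. The idempotent $\epsilon_p$ cuts out the \'etale part of the $p$-divisible group, whose Dieudonn\'e module has the same character as $V_p$. This gives the isomorphism at $p$. The claim about eigenvalues is Weil's theorem.
\end{proof}

\section{Descending to an Integral Model}\label{sec: descent}

We now remove the exponent $s$, at the cost of passing to a subring.

\begin{defin}\label{def: admissible}
A subring $\mathcal R\subseteq\End(G)$ is \emph{admissible} in either of the following cases.
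\begin{enumerate}[(i)]
\item $\mathcal R$ is generated by $F$, one endomorphism $\sigma$, and a finite abelian group $\Gamma$ that commutes with $\sigma$ and has order invertible in $K$.
\item $G$ is semiabelian with ordinary or trivial abelian quotient, and $\mathcal R=\End(G)$.
\end{enumerate}
\end{defin}

\begin{lem}\label{lem: root}
If $\mathcal R$ is admissible, then $W\cong V^s$ for some $\mathcal R\otimes K$-module $V$.
\end{lem}

\begin{proof}
Write $W=\bigoplus N_i^{n_i}$ with pairwise nonisomorphic indecomposable $\mathcal R\otimes K$-modules $N_i$. Fix $\ell$ with $\epsilon_\ell=1$ and let $\Omega$ be an algebraic closure of $K_\ell$. We claim that no indecomposable module occurs twice in $\bigoplus N_i\otimes\Omega$. Since $W\otimes\Omega\cong(V_\ell\otimes\Omega)^s$, the Krull-Schmidt theorem then shows that $s$ divides every $n_i$, which proves the lemma.

In case (i), $K[F,\Gamma]$ is a product of separable field extensions $C$ of $K$. Each $N_i$ is $C[x]/(g^t)$ for one factor $C$ and an irreducible polynomial $g$, with $x$ acting as $\sigma$. Over $\Omega$ it splits into one Jordan block for each embedding of $C$ and each distinct root of the image of $g$. The embedding, the root and the size of a block determine $C$, $g$ and $t$. This proves the claim.

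In case (ii), $E$ is a product of matrix algebras over number fields, because a simple ordinary abelian variety has commutative endomorphism ring \cite[Thm 7.2]{Waterhouse}. A simple module splits over $\Omega$ into one simple module for each embedding of its field. Again the claim holds.
\end{proof}

For an $F$-stable $O$-lattice $T\subseteq V$, let $P(T)$ be the group of $F$-periodic elements of $V/T$.

\begin{prop}\label{prop: model}
Let $\mathcal R$ be admissible. There is an $\mathcal R$-stable $O$-lattice $T\subseteq V$ with $G(k)\cong P(T)$ as $\mathcal R$-modules.
\end{prop}

\begin{proof}
Choose an $\End(G)$-stable lattice $L\subseteq W$ and an $\mathcal R$-stable lattice $T'\subseteq V$. For all but finitely many $\ell$, we have $\epsilon_\ell=1$, the order $\End(G)\otimes O_\ell$ is maximal, and $L\otimes O_\ell=(T'\otimes O_\ell)^s$. Over a maximal $O_\ell$-order, lattices with isomorphic $K_\ell$-spans are isomorphic \cite[Thm 18.10]{Reiner}. Thus $T_\ell^s\cong(T'\otimes O_\ell)^s$ for these $\ell$. By the Krull-Schmidt theorem, $T_\ell\cong T'\otimes O_\ell$ as $\mathcal R\otimes O_\ell$-modules.

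For each remaining $\ell$, the same theorem gives $V_\ell\cong\epsilon_\ell(V\otimes K_\ell)$. Use this to identify $T_\ell$ with a submodule of $V\otimes K_\ell$. Let $T$ be the lattice whose completion is $T_\ell\oplus(1-\epsilon_\ell)(T'\otimes O_\ell)$ at these primes and $T'\otimes O_\ell$ elsewhere.

On the $\ell$-primary part of $V/T$, every element of the summand $\epsilon_\ell$ is $F$-periodic, and every element of the summand $1-\epsilon_\ell$ is killed by a power of $F$. So $P(T)\cong\bigoplus V_\ell/T_\ell$. Now apply \eqref{eqn: primary}.
\end{proof}

\section{Background from Finite Automata}\label{sec: automata}

For a finite alphabet $A$, let $A^\per$ be the set of periodic sequences $\Z\to A$, with the shift $(Sa)_i=a_{i+1}$. A tuple of periodic sequences is a periodic sequence over a product alphabet. For $Y\subseteq A^\per$, let $L(Y)$ be the set of nonempty words $a_0\cdots a_{n-1}$ whose periodic extension lies in $Y$. We call $Y$ \emph{regular} if it is shift-invariant and $L(Y)$ is accepted by a finite automaton.

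\begin{lem}\label{lem: closure}
Finite shift-invariant sets are regular, as are sets defined by a condition on all blocks of a fixed length. Regular sets are closed under Boolean operations, and under preimages and images by maps of alphabets. Hence a set defined from regular sets by a first-order formula, with quantifiers over periodic sequences in fixed finite alphabets, is regular.
\end{lem}

\begin{proof}
A finite set gives a finite union of languages $\{w,w^2,\dots\}$. An automaton checks a block condition by storing the first block and the current block. Boolean operations and preimages commute with $Y\mapsto L(Y)$. If $\eta$ is a map of alphabets, then $w\in L(\eta(Y))$ if and only if $w^r\in\eta(L(Y))$ for some $r\geq1$. This depends only on the image of $w$ in a finite monoid recognizing the regular language $\eta(L(Y))$.
\end{proof}

\begin{thm}[Berstel-Reutenauer]\label{thm: BR}
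Let $Y\subseteq A^\per$ be regular. There are even endomorphisms $(B_a)_{a\in A}$ of a finite-dimensional super vector space such that $\str(B_{a_{n-1}}\cdots B_{a_0})$ is $1$ if $a_0\cdots a_{n-1}\in L(Y)$, and is $0$ for all other nonempty words.
\end{thm}

\begin{proof}
The language $L(Y)$ is closed under cyclic permutations, powers and roots. By \cite{BR}, the characteristic function of a regular language with these properties is an integer linear combination of traces of finite automata. Put the positive terms in even degree and the negative terms in odd degree.
\end{proof}

\section{Codings}\label{sec: codings}

\begin{defin}\label{def: coding}
Let $P$ be a set with a bijection $F$. A \emph{coding} of $P$ is a regular set $Y\subseteq A^\per$ and a surjection $\pi:Y\to P$ such that $\pi S=F\pi$, the fibers of $\pi$ have bounded size, and the relation $\pi(a)=\pi(b)$ is regular. A subset of $P^r$ is \emph{regular} if its preimage is regular. A map is regular if its graph is.
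\end{defin}

Finite sets have codings, and finite $F$-stable subsets of $P^r$ are always regular. By Lemma \ref{lem: closure}, codings pass to products, finite disjoint unions, and quotients by regular equivalence relations with classes of bounded size. The image of a regular set in such a quotient is regular.

A point fixed by $F^n$ may have several codes, or no code, of period $n$. We deal with this by writing down all its codes at once and averaging over the ways to number them.

\begin{prop}\label{prop: lattice}
Let $P$ have a coding, and let $M$ be an integer linear combination of characteristic functions of regular subsets of $P\times P$. Then $Z_M$ is a lattice function.
\end{prop}

\begin{proof}
Let $N$ bound the size of the fibers. Let $x\in P$ and $r=r(x)=\#\pi^{-1}(x)$. The shift maps $\pi^{-1}(F^ix)$ bijectively to $\pi^{-1}(F^{i+1}x)$. A \emph{framing} of $x$ is a periodic sequence of bijections
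\[
\beta_i:\{1,\dots,r\}\to\pi^{-1}(F^ix),\qquad i\in\Z.
\]
Its \emph{record} is the sequence $w$ over the alphabet $A'=\coprod_{r=1}^N A^r\times\mathfrak S_r$ given by
\[
w_i=\big(\beta_i(1)_0,\dots,\beta_i(r)_0;\ \rho_i\big),\qquad \rho_i=\beta_{i+1}^{-1}S\beta_i.
\]

For any periodic sequence $w$ in $A^r\times\mathfrak S_r$, a \emph{thread} is a sequence $(l_i)$ in $\{1,\dots,r\}$ with $l_{i+1}=\rho_i(l_i)$. There are $r$ threads, all periodic. The \emph{reading} of a thread is the sequence in $A$ whose $i$th term is the $l_i$th letter of $w_i$. Then $w$ is a record if and only if distinct threads have distinct readings and the readings form a fiber $\pi^{-1}(x)$. In that case the framing is unique: $\beta_i(l)=S^ia$, where $a$ is the reading of the thread with $l_i=l$. Write $x=\pi'(w)$. We have $\pi'S=F\pi'$.

A record is fixed by $S^n$ exactly when $\beta_{i+n}=\beta_i$ for all $i$. So $x$ has exactly $(r(x)!)^n$ such records if $F^nx=x$, and none otherwise.

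The description by threads is first-order. By Lemma \ref{lem: closure}, the pairs of records lying over a regular subset of $P\times P$ therefore form a regular set. Apply Theorem \ref{thm: BR} to the sets occurring in $M$. Take direct sums with the given multiplicities, reversing the parity for negative coefficients. We obtain even operators $(B_{a,b})_{a,b\in A'}$ such that, for sequences $w,w'$ of period $n$,
\[
\str(B_{w_{n-1},w'_{n-1}}\cdots B_{w_0,w'_0})=
\begin{cases}
M(\pi'w,\pi'w')&\text{if $w,w'$ are records,}\\
0&\text{otherwise.}
\end{cases}
\]

Put $R_{a,b}=B_{a,b}/r!$ for $a\in A^r\times\mathfrak S_r$. A configuration in \eqref{eqn: rows} consists of arbitrary rows $w^{(0)},\dots,w^{(m-1)}$ of period $n$, with $w^{(m)}=S^{-j}w^{(0)}$. It contributes zero unless every row is a record. If the rows are records of $x_0,\dots,x_{m-1}$, it contributes the corresponding term of \eqref{eqn: ZM} times $\prod_y(r(x_y)!)^{-n}$. There are $\prod_y(r(x_y)!)^{n}$ such configurations. Hence $Z_R=Z_M$.
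\end{proof}

If $P$ is a module over a ring $\mathcal R$, we call a coding an \emph{$\mathcal R$-coding} if addition and all elements of $\mathcal R$ are regular maps.

\begin{prop}\label{prop: digits}
Let $T$ be as in Proposition \ref{prop: model}, and let $\mathcal R'$ be the ring of all $O$-linear endomorphisms of $T$ that commute with $F$. Then $P(T)$ has an $\mathcal R'$-coding.
\end{prop}

\begin{proof}
There are a norm on $V$ and a constant $\lambda>1$ such that $|Fv|\geq\lambda|v|$ and bounded subsets of $T$ are finite. For $O=\Z$ this follows from the eigenvalues in Proposition \ref{prop: W}. For $O=\F_p[F]$, take the maximum of $2^{\deg}$ over the coordinates in a basis of $T$.

The map $F^n-1$ is invertible on $V$ for $n\geq 1$. So for a periodic sequence $(b_i)$ in $V$, the equations
\begin{equation}\label{eqn: carry}
Fv_i=v_{i+1}+b_i
\end{equation}
have a periodic solution. Any periodic solution satisfies
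\begin{equation}\label{eqn: bound}
\max|v_i|\leq\frac{\max|b_i|}{\lambda-1},
\end{equation}
so the solution is unique. Let $A$ be a set of representatives for the finite group $T/FT$. For $a\in A^\per$, solve \eqref{eqn: carry} with $b=a$ and put $\pi(a)=v_0+T\in P(T)$. Then $\pi S=F\pi$.

Let $x\in P(T)$, and regard the points $x_i=F^ix\in P(T)$ as cosets of $T$. For each $v_{i+1}\in x_{i+1}$ there is exactly one $a_i\in A$ such that $v_i=F^{-1}(v_{i+1}+a_i)$ lies in $x_i$. Start from any $v_0\in x_0$ and apply this rule backwards. The resulting sequence is bounded and lies in finitely many cosets, so it is eventually periodic. Its periodic part gives a preimage of $x$. Thus $\pi$ is onto. The rule also shows that $a\in\pi^{-1}(x)$ is determined by its $v_0$. By \eqref{eqn: bound}, the number of possible $v_0$ in a coset is bounded independently of $x$.

Finally, let $\alpha_1,\dots,\alpha_r\in\mathcal R'$. By uniqueness, $\sum_l\alpha_l\pi(a^{(l)})=0$ if and only if \eqref{eqn: carry}, with $b_i=\sum_l\alpha_la_i^{(l)}$, has a periodic solution in $T$. By \eqref{eqn: bound}, such a solution takes values in a fixed finite subset of $T$. So this relation is regular by Lemma \ref{lem: closure}. Equality, addition and the graphs of elements of $\mathcal R'$ are special cases.
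\end{proof}

For vector groups, the next proposition is contained in \cite{BCmulti}.

\begin{prop}\label{prop: Witt}
Let $q=p$ and let $U$ be a commutative unipotent group. Then $U(k)$ has an $\End(U)$-coding.
\end{prop}

\begin{proof}
Let $\mathbb W_N$ be the group of Witt vectors of length $N$. By the normal basis theorem and Nakayama's lemma, $\mathbb W_N(\F_{p^n})$ is free of rank one over $(\Z/p^N\Z)[F]/(F^n-1)$. So there is an additive bijection from it onto the sequences of period $n$ in $\Z/p^N\Z$ that takes $F$ to $S$. The set of such bijections is finite, and each one restricts to a bijection for every divisor of $n$. An inverse limit of nonempty finite sets is nonempty. Hence $\mathbb W_N(k)\cong(\Z/p^N\Z)^\per$, with $F=S$ and with Verschiebung equal to $pS^{-1}$.

We use three facts from \cite[Ch V, \S1]{DG}. The group $U$ embeds in some $\mathbb W_N^r$. Every closed subgroup of a power of $\mathbb W_N$ is the kernel of a matrix over $\End(\mathbb W_N)$. This ring is generated by Frobenius and Verschiebung. It follows that $U(k)$, the graph of addition, and the graphs of all endomorphisms of $U$ are defined by conditions on blocks of bounded length.
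\end{proof}

\section{Proof of Theorems \ref{thm: groups} and \ref{thm: ordinary}}\label{sec: proof groups}

The results so far combine as follows.

\begin{prop}\label{prop: quotient}
Let $G$ be a semiabelian variety or a vector group, let $\mathcal R$ be admissible, and let $\Gamma\subseteq\mathcal R^\times$ be finite. Then $G(k)$ has an $\mathcal R$-coding, which induces a coding of $G(k)/\Gamma$. Every self-map of $G(k)/\Gamma$ induced by some $\sigma+h$, with $\sigma\in\mathcal R$ and $h\in G(\F_q)$, is regular.
\end{prop}

\begin{proof}
The coding comes from Propositions \ref{prop: model} and \ref{prop: digits}. The set $\{h\}$ is regular, and hence so is the graph of $\sigma+h$. The orbit relation of $\Gamma$ is a finite union of regular graphs.
\end{proof}

\subsection{Commutative groups}
Let $G$ be as in Theorem \ref{thm: groups}, with unipotent radical $U$. Choose $N$ with $p^NU=0$ and put $G'=p^NG$. This is a quotient of the semiabelian variety $G/U$, so it is semiabelian. It also maps onto $G/U$. Thus $U\times G'\to G$ is surjective, and its kernel is finite for dimension reasons. Both factors are preserved by $\sigma$.

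Proposition \ref{prop: quotient}, with $\Gamma$ trivial, gives $G'(k)$ a $\Z[F,\sigma]$-coding. If $pU=0$, then $U$ is a vector group \cite[App B]{CGP}, and the same holds for $U(k)$. If $q=p$, we use Proposition \ref{prop: Witt} instead. Take the product of the two codings and divide by the finite kernel. This gives a $\Z[F,\sigma]$-coding of $G(k)$, for which $\psi$ is regular. Theorem \ref{thm: groups} follows from Proposition \ref{prop: lattice}.

\subsection{Ordinary semiabelian varieties}
Let $G$ be as in Theorem \ref{thm: ordinary}. By Proposition \ref{prop: quotient}, $G(k)$ has an $\End(G)$-coding. Semiabelian varieties over $\F_q$ are semisimple up to isogeny, so the identity component $H^0$ of $H$ is the image of an endomorphism of $G\times G$. Thus $H^0(k)$ is regular. The coset $H(k)+h$ is the sum of $H^0(k)$ and a finite $F$-stable set, so it is regular. So is its image in $X(k)\times X(k)$. Proposition \ref{prop: lattice} now proves Theorem \ref{thm: ordinary}.

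\section{Proof of Theorem \ref{thm: line}}\label{sec: proof line}

Let $f$ have defining data $G$, $\Gamma$ and $\psi=\sigma+h$. Since $\psi$ descends to $G/\Gamma$ and $G$ is irreducible, for each $\gamma\in\Gamma$ there is $\gamma'\in\Gamma$ with $\psi\gamma=\gamma'\psi$. That is,
\begin{equation}\label{eqn: normalize}
\sigma\gamma=\gamma'\sigma\qquad\text{and}\qquad\gamma'h=h.
\end{equation}
Since $f$ is separable, so is $\sigma$.

\subsection{The commutative case}
Suppose that $\Gamma$ is abelian and commutes with $\sigma$. This is automatic if $G$ is a torus or an ordinary elliptic curve. It also holds for $G=\G_a$. There $\Gamma\subseteq\F_q^\times$ has order prime to $p$, and differentiating \eqref{eqn: normalize} at $0$ gives $\gamma=\gamma'$.

The ring generated by $F$, $\sigma$ and $\Gamma$ is admissible. By Proposition \ref{prop: quotient}, $f$ is regular on $G(k)/\Gamma$. The complement of this set in $\P^1(k)$ is finite, so $f$ is regular for a coding of $\P^1(k)$. Proposition \ref{prop: lattice} finishes this case.

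\subsection{The quaternionic case}
In the remaining case $G$ is a supersingular elliptic curve, and $E=\End(G)\otimes\Q$ is the quaternion algebra ramified at $p$ and $\infty$. Frobenius is central, so $F\in\Z$. The group $G(k)$ has no $p$-torsion, so $\deg\sigma$ is prime to $p$. Let $H$ be the image of $\langle\Gamma,\sigma\rangle$ in $E^\times/\Q^\times\subseteq\mathrm{SO}(3)$. Write $D_2$ for the Klein four-group.

\begin{lem}\label{lem: cases}
Either $p=2$ and $H$ is $D_2$ or $A_4$, or $p=3$ and $H=\mathfrak S_3$. Moreover, $\Gamma$ contains an element $\theta$ of order $4$ if $p=2$, and of order $3$ if $p=3$.
\end{lem}

\begin{proof}
The algebra $E$ is generated by $\Gamma$ and $\sigma$. Some power of $\sigma$ commutes with both and is therefore rational, so $H$ is finite. It is not cyclic, since $\langle\Gamma,\sigma\rangle$ is not abelian. An element $\alpha$ rotates by an angle $t$ with $2+2\cos t=\tr(\alpha)^2/\deg\alpha\in\Q$. So the elements of $H$ have order $1$, $2$, $3$, $4$ or $6$. Order $4$ would give $\tr(\alpha)^2=2\deg\alpha$, which is impossible if $p=2$.

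The group $H$ embeds in $\mathcal O_p^\times/\Z_p^\times$, where $\mathcal O_p$ is the maximal order of $E\otimes\Q_p$. The residue field of $\mathcal O_p$ is $\F_{p^2}$. Hence $H$ has a normal $p$-subgroup with cyclic quotient of order dividing $p+1$. Among the dihedral groups, $A_4$, $\mathfrak S_4$ and $A_5$, only the listed cases satisfy all these conditions.

The commutator subgroup of $\langle\Gamma,\sigma\rangle$ lies in $\Gamma$, and $\Gamma\not\subseteq\{\pm1\}$. So in each case the image of $\Gamma$ in $H$ contains an element of order $p$. A lift of it to $\Gamma$ has order $4$ if $p=2$, and order $3$ or $6$ if $p=3$.
\end{proof}

The endomorphism $1-\theta$ has degree $p$, so $\theta$ fixes no nonzero point. By \eqref{eqn: normalize}, $h=0$. Let $Q$ be the set of nonzero $\sigma$-periodic points of $G(k)$. The periodic points of $f$ are the image of $0$ and the points of $Q/\Gamma$.

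Let $\widetilde\Gamma\subseteq E^\times\times\Z^2$ be generated by $\Gamma$, $(F,(1,0))$ and $(\sigma,(0,1))$. It acts on $Q$, it maps onto $H$, and $\widetilde\Gamma/\Gamma=\Z^2$. For a subgroup $B\subseteq H$, let $Z_B(\Lambda)$ be the number of $\Lambda$-fixed points of the $\Z^2$-set $(Q\times H/B)/\Gamma$. Thus $Z_f=1+Z_H$.

Let $C\subseteq H$ be generated by the image of $\theta$. If $H=D_2$, let $B$ and $B^*$ be the other two subgroups of order $2$. Otherwise let $B=B^*$ be a subgroup of order $3$ in $A_4$, or of order $2$ in $\mathfrak S_3$.

\begin{lem}\label{lem: Brauer}
We have $2Z_H-2Z_B=Z_C-Z_1$.
\end{lem}

\begin{proof}
A count of fixed points shows that the $H$-sets
\[
H/H\sqcup H/H\sqcup H/1\qquad\text{and}\qquad H/C\sqcup H/B\sqcup H/B^*
\]
have the same character. They are therefore isomorphic over every cyclic subgroup of $H$.

Let $x\in Q$, with stabilizer $\widetilde\Gamma_x$. If the image of $\widetilde\Gamma_x$ in $H$ were not cyclic, its commutator subgroup would contain $-1$ if $p=2$, or $\theta$ if $p=3$. Neither fixes $x$, so the image is cyclic. For any $H$-set $Y$, the fiber of $(Q\times Y)/\Gamma\to Q/\Gamma$ over the class of $x$ is $Y/\Gamma_x$, and the stabilizer of this class in $\Z^2$ acts on it through $\widetilde\Gamma_x$. Counting fixed points fiber by fiber gives
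\[
2Z_H+Z_1=Z_C+Z_B+Z_{B^*}.
\]

It remains to prove $Z_B=Z_{B^*}$ when $H=D_2$. The endomorphism $1+\theta$ has degree $2=p$, so it is bijective on $G(k)$. It commutes with a power of $\sigma$, so it permutes $Q$. Conjugation by $1+\theta$ fixes the elements of $\widetilde\Gamma$ that commute with $\theta$, and multiplies the others by $\theta$. This automorphism of $\widetilde\Gamma$ is the identity on $\Z^2$ and exchanges $B$ and $B^*$.
\end{proof}

The preimage of $B$ in $\widetilde\Gamma$ is abelian, since $B$ is cyclic. It maps onto $\Z^2$, since the image of $\Gamma$ in $H$ contains the normal closure of $C$. So $Z_B+1$ is the function $Z_g$ of the map $g$ induced by some $\gamma\sigma$ on the quotient of $G$ by an abelian group commuting with $\gamma\sigma$. By the commutative case and Lemma \ref{lem: ring}, $Z_B$ is a lattice function.

We must now show that $\frac12(Z_C-Z_1)$ is a lattice function. To do so we find the same difference in a dihedral group, which does have an integral model.

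Let $\Gamma_0=\Gamma\cap\{\pm1\}$. The kernel of $\widetilde\Gamma\to H$ is generated by $\Gamma_0$, Frobenius, and one element $(\mu,(0,c))$ with $\mu\in\Z$ and $c\geq 1$. Let the generators of $\Lambda_0=\Z\times c\Z$ act on $Q$ by the integers $F$ and $\mu$. For a function $Z$ on the finite index subgroups of $\Lambda_0$, let $(\Ind Z)(\Lambda)$ be $cZ(\Lambda)$ if $\Lambda\subseteq\Lambda_0$, and $0$ otherwise. Then
\begin{equation}\label{eqn: induced}
Z_1=\Ind Z_1'\qquad\text{and}\qquad Z_C=\Ind Z_C',
\end{equation}
where $Z_1'$ and $Z_C'$ count the fixed points of the $\Lambda_0$-sets $Q/\Gamma_0$ and $Q/\langle\Gamma_0,\theta\rangle$.

By Proposition \ref{prop: model}, $G(k)\cong P(T)$ for a $\Z[\theta]$-lattice $T$ of rank one. Since $\Z[\theta]$ is a principal ideal domain, we may take $T=\Z[\theta]$. Complex conjugation $\kappa$ acts on $T$ and commutes with $F$ and $\mu$. It preserves $Q$, which is also the set of nonzero $\mu$-periodic points. Put $\Gamma'=\langle\Gamma_0,\theta,\kappa\rangle$ and $H'=\Gamma'/\Gamma_0$. Then $H'$ is $D_2$ if $p=2$ and $\mathfrak S_3$ if $p=3$.

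The proof of Lemma \ref{lem: Brauer} applies without change to $\Gamma'\times\Lambda_0\to H'$. It gives
\begin{equation}\label{eqn: twin}
2Z'_{H'}-2Z'_\kappa=Z'_C-Z'_1,
\end{equation}
where $Z'_{H'}$ and $Z'_\kappa$ count the fixed points of $Q/\Gamma'$ and $Q/\langle\Gamma_0,\kappa\rangle$. Combining Lemma \ref{lem: Brauer} with \eqref{eqn: induced} and \eqref{eqn: twin}, we get
\begin{equation}\label{eqn: final}
Z_f=1+Z_B+\Ind Z'_{H'}-\Ind Z'_\kappa.
\end{equation}

Let $\Delta$ be $\Gamma'$ or $\langle\Gamma_0,\kappa\rangle$. By Proposition \ref{prop: digits}, $P(T)/\Delta$ has a coding for which $\mu$ is regular. Consider the self-map of $(P(T)/\Delta)\times\{1,\dots,c\}$ that sends $(x,i)$ to $(x,i+1)$ for $i<c$, and sends $(x,c)$ to $(\mu x,1)$. It is regular, and stays so when the $c$ points $(0,i)$ are removed from its graph. The function \eqref{eqn: ZM} of the resulting relation is $\Ind Z'_{H'}$ or $\Ind Z'_\kappa$, respectively. Both are therefore lattice functions by Proposition \ref{prop: lattice}. By \eqref{eqn: final} and Lemma \ref{lem: ring}, so is $Z_f$. This proves Theorem \ref{thm: line}.

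\end{document}
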